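\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Syzygies of Three-Body Orbits with Non-Zero Angular Momentum under Strong Force Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collinear instants (syzygies) of planar three-body orbits under the homogeneous potential of degree $\alpha$ are studied, for arbitrary positive masses. It is known that for $\alpha\le2$ a bounded collision-free orbit with zero angular momentum has infinitely many syzygies. We determine all values of the angular momentum $L$ for which this remains true.

For $\alpha=-2$ it is true for every $L$ except the finitely many values taken by the relative equilibria. At those values, the only bounded orbits with finitely many syzygies converge in shape to a relative equilibrium. For $\alpha<-2$, among orbits with moment of inertia at most $I_{\max}$, it is true exactly when $|L|$ is less than that of Lagrange's circular orbit of size $I_{\max}$. For $\alpha>-2$ Lagrange's orbits leave no such interval. The proof rests on a weighted isoperimetric inequality on the shape sphere.
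\end{abstract}

\section{Introduction and summary}

A syzygy of a three-body orbit is an instant at which the bodies are collinear. Montgomery \cite{M02} proved that bounded Newtonian orbits with zero angular momentum and no triple collision have infinitely many. Fujiwara, Fukuda, Kameyama, Ozaki and Yamada \cite{FFKOY} used their synchronised similar triangles to treat the potentials
\[
V_\alpha=\frac1\alpha\sum_{i<j}m_im_j|q_i-q_j|^\alpha
\]
(logarithmic for $\alpha=0$). They proved that for $\alpha\le2$, an orbit with angular momentum $L=0$ and moment of inertia $I\le I_{\max}$ has infinitely many syzygies or collisions.

For $\alpha=-1$, boundedness was later replaced by negative energy \cite{M07,T23}, and the theorem was carried over to $d+1$ bodies in $d$ dimensions \cite{M19}. For $\alpha=-2$ and equal masses, bounded orbits were coded by their syzygies \cite{M05}. These results all assume $L=0$. Montgomery \cite{M07} asked whether the Newtonian theorem survives for some masses and some $L\ne0$. In that direction Tsygvintsev gave sufficient conditions for an alignment of either the positions or the velocities \cite{T23}. For equal masses he also showed that the individual angular momenta of a bounded syzygy-free Newtonian orbit lie between $0$ and $2L/3$ \cite{T26}.

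Here we determine how far the hypothesis $L=0$ in the theorem of \cite{FFKOY} can be relaxed. An \emph{orbit} means a collision-free planar solution. The masses are arbitrary and positive. Rescaling time, we take $m_1+m_2+m_3=1$, and we put $\sigma=m_1m_2+m_2m_3+m_3m_1$. The evident obstruction is Lagrange's rigidly rotating equilateral triangle, for which $|L|$ equals
\begin{equation}\label{Lstar}
L_*(I)=\sigma\,(I/\sigma)^{(\alpha+2)/4}.
\end{equation}
If $\alpha>-2$, this gives syzygy-free orbits with $I\le I_{\max}$ for all small $L\neq0$. So only the strong forces $\alpha\le-2$ are in question.

Our main result concerns $\alpha=-2$. In this case the angular momentum of a relative equilibrium does not depend on its size. Let $L_0=\sigma$ be the value of $|L|$ for Lagrange's, and $L_1,L_2,L_3$ the values for Euler's three collinear ones. We show that
\begin{quote}\itshape
for $\alpha=-2$, a bounded orbit on $[0,\infty)$, with any angular momentum, has infinitely many syzygies unless its shape converges to that of a relative equilibrium. Bounded orbits with finitely many syzygies exist if and only if $|L|\in\{L_0,L_1,L_2,L_3\}$.
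\end{quote}
In particular, the only syzygy-free orbits that are periodic up to rotation are Lagrange's. The first statement also holds for orbits ending in triple collision and for zero energy escape orbits. For stronger forces we show that
\begin{quote}\itshape
for $\alpha<-2$, all orbits on $[0,\infty)$ with $I\le I_{\max}$ and angular momentum $L$ have infinitely many syzygies if and only if $|L|<L_*(I_{\max})$.
\end{quote}

We start from Montgomery's idea \cite{M02} of following the shape along the mass-independent meridians through the equilateral triangle. This gives a quantity that is monotone between syzygies when $L=0$. For $L\ne0$ its derivative has an additional Coriolis term of no fixed sign. The new step is to estimate this term over a whole arc. Its integral is a weighted area enclosed by the shape curve, and we bound that area by a weighted length. The bound comes from the \emph{Newtonian} potential, which is an eigenfunction of the relevant Laplacian.

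Section \ref{shape} sets up the motion on the shape sphere. Section \ref{newton} gives the properties of the Newtonian potential that we need, and section \ref{iso} the isoperimetric inequality. The results on syzygies are proved in section \ref{main}. Section \ref{final} discusses what remains open.

\section{Motion on the shape sphere}\label{shape}

Let $\alpha\le-2$, let the centre of mass be at rest at the origin, and let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Give the side $E_k=q_i-q_j$ the weight $w_k=m_im_j/\sigma$, and write $\av f=\sum_kw_kf_k$. Then $\av1=1$, and $w_km_k=\nu$ is independent of $k$. The equations of motion are
\begin{equation}\label{eom}
\ddot E_k=-|E_k|^{\alpha-2}E_k+m_k\sum_l|E_l|^{\alpha-2}E_l .
\end{equation}
Introduce the scaled variables
\[
R^2=I/\sigma=\av{|E|^2},\quad \ell=L/\sigma,\quad e_k=E_k/R,\quad r_k=|e_k|,\quad x_k=r_k^2,
\]
so that $\av x=1$. We use the following functions of the shape:
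\[
U=\av{r^\alpha},\quad B=\av{r^{-1}},\quad P=\av{x^{-1}},\quad P_2=\av{x^{-2}},\quad A=P_2-P,\quad Q=P_2/P .
\]
Jensen's inequality gives $U,B,P\ge1$. Writing $A=P_2\av x-P$, we find
\begin{equation}\label{A}
A=\sum_{i<j}w_iw_j\frac{(x_i-x_j)^2(x_i+x_j)}{x_i^2x_j^2}.
\end{equation}
Hence $A>0$ and $Q>1$, except at the equilateral shape.

We recall the standard reduction \cite{M02,M15,HS}. The oriented shapes $s$ form a round sphere of radius $1/2$, whose equator consists of the collinear shapes. The height above the equatorial plane is proportional to the oriented area of the scaled triangle. We have $x_k=\lambda_k\sin^2\vartheta_k$, where $\lambda_k>0$ is a constant and $\vartheta_k$ is the distance from the collision point $x_k=0$ on the equator. The Lagrangian, divided by $\sigma$, is
\[
\tfrac12\bigl(\dot R^2+R^2|\dot s|^2+R^2(\dot\phi+\mathcal A(\dot s))^2\bigr)+R^\alpha U/|\alpha| ,
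\]
where $\phi$ is the rotation angle and $d\mathcal A$ is twice the area form. Let a prime denote $d/d\tau$, where $d\tau=dt/R^2$, and put $\gamma=R^{\alpha+2}$. Then
\begin{align}
\nabla_{s'}s'&=\frac{\gamma}{|\alpha|}\nabla U+2\ell\,s'^{\perp},\label{shapeeq}\\
R^3\ddot R&=\ell^2+|s'|^2-\gamma U,\label{radial}
\end{align}
where $\perp$ is a quarter turn. On each of the three arcs of the equator between collision points, $U$ has positive second derivative and tends to infinity at the ends. Its unique critical point on the arc is an Euler point.

Let $a_1,a_2,a_3$ be the cube roots of unity. Writing $E_k=z\,a_k(a_k-\zeta)$ with $z\in\mathbb C$ defines a complex coordinate $\zeta$ on the sphere. The disc $|\zeta|<1$ is a hemisphere, and $\zeta=0$ is equilateral. With $H=\av{|\zeta-a|^2}$ we have $x_k=|\zeta-a_k|^2/H$, and the metric is a constant multiple of $|d\zeta|^2/H^2$. The function
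\[
Z=(1-|\zeta|^2)/H
\]
is a constant multiple of the height. Let $g$ be the vector field generating the dilations $\zeta\mapsto e^t\zeta$. For $\ell=0$ the next theorem is a variant of the monotonicity in \cite{M02}.

\begin{theorem}[Radial Velocity]\label{thPsi}
We have $\dv g=2Z$. In the hemisphere $Z>0$, the function $\Psi=g\cdot s'$ satisfies
\begin{equation}\label{Psi}
\Psi'\ge Z\bigl(|s'|^2+\tfrac12\gamma A\bigr)+2\ell\,g\cdot s'^\perp .
\end{equation}
\end{theorem}
\pf The derivative of $|\zeta-a_k|^2$ along $g$ is $|\zeta-a_k|^2-(1-|\zeta|^2)$. Therefore $g\cdot\nabla H=(1-Z)H$ and $g\cdot\nabla x_k=Z(x_k-1)$. The first relation and the form of the metric give $v\cdot\nabla_vg=Z|v|^2$ for all $v$, and so $\dv g=2Z$. The second gives
\begin{equation}\label{gU}
g\cdot\nabla U=\tfrac12|\alpha|\,Z\av{r^\alpha(x^{-1}-1)}\ge\tfrac12|\alpha|\,ZA,
\end{equation}
because $(r^\alpha-r^{-2})(x^{-1}-1)\ge0$. Now differentiate $\Psi$ using \eqref{shapeeq}.\epf

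\section{The Newtonian potential as an eigenfunction}\label{newton}

Put
\[
G_k=r_k^{-3},\qquad F=\sum_kG_ke_k,\qquad W=P_2-B^2=\min_{\beta\in\mathbb R}\av{x(G-\beta)^2}.
\]

\begin{theorem}[Eigenfunction]\label{thB}
Away from the collision points,
\begin{gather}
\dv(Z\nabla B)=3ZB,\label{eigen}\\
|\nabla B|^2=W-\nu|F|^2,\qquad
\nabla x_k\cdot\nabla B=-2(r_k^{-1}-Bx_k)+2m_k\,e_k\cdot F.\label{grad}
\end{gather}
At every non-equilateral shape, $W<\frac98A$.
\end{theorem}
\pf From $x_k=\lambda_k\sin^2\vartheta_k$ we get $|\nabla x_k|^2=4x_k(\lambda_k-x_k)$ and $\Delta x_k=4\lambda_k-8x_k$. The functions $Z$ and $x_k-\lambda_k/2$ are linear coordinates along perpendicular axes, so $\nabla Z\cdot\nabla x_k=Z(2\lambda_k-4x_k)$. Thus
\[
Z^{-1}\dv(Z\nabla x_k^{-1/2})=-\tfrac12x_k^{-3/2}(6\lambda_k-12x_k)+3x_k^{-3/2}(\lambda_k-x_k)=3x_k^{-1/2}.
\]
Averaging over $k$ gives \eqref{eigen}.

The gradient of $\av{|E|^{-1}}$ for the norm $\av{|E|^2}^{1/2}$ is the right side of \eqref{eom} with $\alpha=-1$. Removing its radial part, we see that $\nabla B$ lifts to the horizontal vector with components $-G_ke_k+m_kF+Be_k$. This gives \eqref{grad}.

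Finally,
\[
W=P_2\av x-B^2=\sum_{i<j}w_iw_j\frac{(r_i^3-r_j^3)^2}{x_i^2x_j^2}.
\]
Compare this term by term with \eqref{A}, using
$9(1+z)^2(1+z^2)-8(1+z+z^2)^2=(1-z)^2(1+4z+z^2)$ with $z=r_i/r_j$.\epf

From now on the indices $a,b,c$ label the sides so that $r_a\le r_b\le r_c$. Put
\[
X=x_a(G_a-G_b)^2,\qquad Y=x_c(G_b-G_c)^2 .
\]
Since $\sum e_k=0$, we have $F=(G_a-G_b)e_a-(G_b-G_c)e_c$. Also $2e_a\cdot e_c=x_b-x_a-x_c<0$. These facts, and the choice $\beta=G_b$ in $W$, give
\begin{equation}\label{XY}
e_a\cdot F\ge0,\qquad |F|^2\ge X+Y,\qquad W\le w_aX+w_cY .
\end{equation}

\section{An isoperimetric inequality on the hemisphere}\label{iso}

We need a vector field $J$ with $\dv(ZJ)\ge4Z$ and with $|J|^2$ less than both $2A$ and $Q^2-1$. By theorem \ref{thB}, the field $\frac43\nabla B$ meets the first two requirements, and this already suffices for $\alpha<-2$. The third requirement can fail when one weight is large, so we damp the field.

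Single out a side $k$, and merge the other two by setting
\[
p=w_k,\quad\bar p=1-p,\quad x=x_k,\quad y=\frac{w_ix_i+w_jx_j}{\bar p},\quad d=y-x=\frac{1-x}{\bar p},\quad\omega=\frac{w_iw_j}{\bar p}.
\]
Then $m_k=\omega/(p+\omega)$. For any function $f$,
\begin{equation}\label{dd}
\sum_lw_lf(x_l)=pf(x)+\bar pf(y)+\omega(x_i-x_j)^2f[x_i,y,x_j],
\end{equation}
where the bracket is the second divided difference. We write $B^0,P^0,P_2^0$ for the parts $pf(x)+\bar pf(y)$ of $B,P,P_2$. We have
\[
xyP^0=1+(p-\bar p)d,\qquad P^0-1=\frac{p\bar pd^2}{xy},\qquad P_2^0-(P^0)^2=\frac{p\bar pd^2}{x^2y^2},
\]
and therefore
\begin{equation}\label{D}
P_2^0+P^0=2(1-D_k)(P^0)^2,\qquad D_k=\frac{p\bar p\,(p-\bar p)\,d^3}{2\,(1+(p-\bar p)d)^2}.
\end{equation}
The number $D_k$ is positive only when $(p-\bar p)d>0$, and then it increases with $|d|$. Since $-1/p<d<1/\bar p$, we always have
\begin{equation}\label{Dmax}
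1-D_k\ge\frac1{2\max(p,\bar p)}>\frac12 .
\end{equation}

At most one side has $w_k>1/2$. If there is one, put $\Lambda=\sqrt{1-D_k}$ on the region $x_k<1$. In every other case put $\Lambda=1$. The function $\Lambda$ is $C^1$, and $1/2<\Lambda^2\le1$. Define
\[
J=\tfrac43\,\Lambda\nabla B .
\]

\begin{theorem}[Length]\label{thLen}
The field $J$ vanishes at the equilateral shape. At all other collision-free shapes, $|J|^2<2A$ and $|J|^2<Q^2-1$.
\end{theorem}
\pf All but the last inequality follow from theorem \ref{thB}. For the last, we shall find a number $\mu$ such that $\kappa=\nu/\mu<1$ and
\begin{equation}\label{goal}
W\le\mu|F|^2,\qquad P_2+P\ge2\Lambda^2(1-\kappa)P^2 .
\end{equation}
Then $|\nabla B|^2\le(1-\kappa)W$ by \eqref{grad}, and so
\[
|J|^2<2\Lambda^2(1-\kappa)A\le A(P_2+P)/P^2=Q^2-1 .
\]
We shall take $\mu=w_a$, $w_c$ or $1/2$. In each case $\kappa<1$, since $\nu=(\sum w_k^{-1})^{-1}$.

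For a chosen side $k$, put
\[
\chi=\frac{(x_i-x_j)^2}{x_ix_j},\quad\delta=\frac{\omega\chi}y,\quad S=1+\frac1y+\frac1{x_i}+\frac1{x_j},\quad h=\min(1,1-D_k).
\]
Equations \eqref{dd} and \eqref{D} give
\begin{equation}\label{split}
P=P^0+\delta,\qquad P_2+P\ge2h(P^0)^2+\delta S .
\end{equation}
Suppose that
\begin{equation}\label{crit}
\mu\le p,\qquad yS\ge2\mu\chi,\qquad h\ge\Lambda^2 .
\end{equation}
Then $(1-\kappa)/\kappa=\mu/\omega+\mu/p-1\le\mu/\omega$, so $\delta S\ge2\delta^2(1-\kappa)/\kappa$. By Cauchy--Schwarz,
\[
(P^0)^2+\delta^2(1-\kappa)/\kappa\ge(1-\kappa)P^2 .
\]
Thus \eqref{crit} implies the second inequality of \eqref{goal}. There are three cases.

\emph{Case 1: $w_a\ge w_c$.} Choose $k=a$, so that $d\ge0$. Then $h=1$ if $p\le1/2$, and $h=\Lambda^2$ if $p>1/2$. We have $yS\ge3$ because $y\ge1$ and $y\ge x_b$. We have $\chi\le9/4$ because $r_c\le2r_b$. If $p\le1/2$ or $\chi\le3/2$, the choice $\mu=p$ satisfies \eqref{crit}, and $W\le\mu|F|^2$ by \eqref{XY}.

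Otherwise $p>1/2$ and $\chi>3/2$. Then $r_c/r_b>7/4$, and hence $z=r_a/r_b>3/4$. It follows that
\[
x_b^2X=\frac{(1-z^3)^2}{z^4}<\frac32<\chi\le\Bigl(\frac{r_c}{r_b}-\frac{x_b}{x_c}\Bigr)^2=x_b^2Y .
\]
Therefore $W\le pX+\bar pY\le(X+Y)/2\le|F|^2/2$, and $\mu=1/2$ satisfies \eqref{crit}.

\emph{Case 2: $w_a<w_c$ and $w_b>1/2$.} Choose $k=b$ and $\mu=w_c$, so that $W\le\mu|F|^2$ by \eqref{XY}. Here $h=\Lambda^2$ and
\[
yS\ge\frac y{x_a}\ge\frac{w_c}{\bar p}\,\frac{x_c}{x_a}\ge2w_c\chi .
\]
So \eqref{crit} holds.

\emph{Case 3: $w_a<w_c$ and $w_b\le1/2$.} Choose $k=c$ and $\mu=p$. Again $W\le\mu|F|^2$, and now $1-\kappa=p/(p+\omega)$. We have
\[
\frac S2-P^0-P=\frac12+\frac{p-\frac12}y+\frac{\frac12-w_a}{x_a}+\frac{\frac12-w_b}{x_b}-\frac{2p}{x_c}.
\]
The first four terms have denominators $1,y,x_a,x_b\le x_c$, and their numerators sum to $2p$. If $p\ge1/2$, these numerators are non-negative. If $p<1/2$, replacing $y$ by $x_a$ does not increase the expression, and it leaves the positive numerator $p-w_a$ over $x_a$. Either way $S\ge2(P^0+P)$, so \eqref{split} gives $P_2+P\ge2hP^2$.

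It remains to see that $h\ge1-\kappa$. If $p\ge1/2$, then $h=1$ because $d\le0$. If $p<1/2$, then $h\ge1/(2\bar p)$ by \eqref{Dmax}, and we need $p\bar p(2\bar p-1)\le w_aw_b$. This holds because $p\bar p\le1/4$ and $(\frac12-w_a)(\frac12-w_b)\ge0$.\epf

\begin{theorem}[Divergence]\label{thDiv}
On the open hemisphere, $\dv(ZJ)\ge4Z$.
\end{theorem}
\pf Where $\Lambda=1$, this follows from \eqref{eigen} and $B\ge1$. So let $p=w_k>1/2$ and $x=x_k<1$. Write $D=D_k$, $r=\sqrt x$, $\rho=\sqrt y$ and
\[
u=\frac1{1+(p-\bar p)d}=\frac1{x+y-1}\in(0,1).
\]
The function $\Lambda$ depends on $x$ alone, and
\begin{equation}\label{Lx}
D=\tfrac12p\bar pd^2u(1-u),\qquad 0\le\Lambda_x=\frac{D(1+2u)}{2\Lambda\bar pd}\le\frac{pd}{4\Lambda}.
\end{equation}
By theorem \ref{thB} and $B\ge B^0$,
\[
\tfrac34Z^{-1}\dv(ZJ)=3\Lambda B+\Lambda_x\nabla x\cdot\nabla B\ge T_1+T_2,
\]
where
\[
T_1=3\Lambda B^0-2\Lambda_x(r^{-1}-B^0x),\qquad T_2=3\Lambda(B-B^0)+2\Lambda_xm_k\,e_k\cdot F .
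\]
We show that $T_1\ge3$ and $T_2\ge0$. Both parts use the formula, valid for $f(x)=x^{-1/2}$,
\begin{equation}\label{ddhalf}
f[z_1^2,z_2^2,z_3^2]=\frac{z_1+z_2+z_3}{z_1z_2z_3(z_1+z_2)(z_2+z_3)(z_3+z_1)} .
\end{equation}

\emph{The term $T_1$.} Since $r^{-1}-B^0x=\bar p(\rho^3-r^3)/(r\rho)$,
\[
\Lambda T_1=3(1-D)B^0-\frac{D(1+2u)}r\Bigl(1+\frac{r^2}{\rho(\rho+r)}\Bigr).
\]
As $\Lambda\le1-D/2$ and $B^0\le1/r$, it suffices to prove
\[
3(B^0-1)\ge\frac Dr\Bigl(3-\tfrac32r+(1+2u)\bigl(1+r^2/\rho^2\bigr)\Bigr).
\]
Insert $B^0-1=p\bar pd^2f[x,1,y]$, multiply by $2r(1+r)\rho^2/(p\bar pd^2)$, and use $u\rho^2=1+u(1-r^2)$. The inequality becomes
\begin{equation}\label{twovar}
6-\frac{6r}{(1+\rho)(r+\rho)}\ge(1-u)(1+r)\Bigl(4-\tfrac32r+3u+2u^2+u(1-r^2)(3-\tfrac32r)\Bigr).
\end{equation}
Put $v=\sqrt u$. Since $r\le1$ and $\rho\ge1/v$, the left side is at least
\[
6-\frac{6v^2}{(1+v)^2}\ge6-\frac{2+16u}9 .
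\]
The last step is the identity $(2+16v^2)(1+v)^2-54v^2=(2v-1)^2(4v^2+12v+2)$.

On the right side put $\epsilon=1-r$, and use $(1+r)^2(3-\frac32r)\le6$. The right side is then at most
\[
(1-u)\Bigl(5+6u+4u^2+\epsilon(\tfrac12+3u-2u^2)-\tfrac32\epsilon^2\Bigr).
\]
Now $\frac12+3u-2u^2\le1+u$, and
\[
(1-u)\bigl(\epsilon(1+u)-\tfrac32\epsilon^2\bigr)\le\tfrac16(1-u)(1+u)^2\le\tfrac{16}{81}<\tfrac15 .
\]
Hence the left side of \eqref{twovar} exceeds the right side by at least
\[
\tfrac{26}{45}-\tfrac{25}9u+2u^2+4u^3=(4u+\tfrac{14}3)(u-\tfrac13)^2-\tfrac19(u-\tfrac13)+\tfrac1{45}.
\]
This is positive, because $4z^2-z/9+1/45$ has no real zero. So $T_1\ge3$.

\emph{The term $T_2$.} As $x_k<1$, the side $k$ is not the longest. If $k=a$, then $T_2\ge0$ by \eqref{XY}. Let $k=b$. Then
\[
2e_b\cdot F=(x_c-x_a-x_b)(G_a-G_c)+2x_b(G_b-G_c).
\]
This is non-negative if $x_c\ge2x_b$, so assume $x_c<2x_b$. We have
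\[
-2e_b\cdot F\le x_a(G_a-G_b)\le\frac{3(x_b-x_a)}{2r_ax_b}.
\]
Also $m_b\le\omega/p$. Since $d+(x_b-x_a)\le x_c-x_a$, we have $d(x_b-x_a)\le(x_c-x_a)^2/4$. With \eqref{Lx} this gives
\[
-2\Lambda_xm_b\,e_b\cdot F\le\frac{3\omega(x_c-x_a)^2}{32\Lambda r_ax_b}.
\]
On the other hand, $x_c^2<4x_b^2<4x_b$, so \eqref{dd} and \eqref{ddhalf} give
\[
3\Lambda(B-B^0)\ge\frac{3\Lambda\omega(x_c-x_a)^2}{4r_ax_c^2}\ge\frac{3\Lambda\omega(x_c-x_a)^2}{16r_ax_b}.
\]
Since $2\Lambda^2>1$, we conclude that $T_2\ge0$.\epf

The usual divergence argument turns this into an inequality for curves. No simplicity is required of the curve.

\begin{theorem}[Isoperimetric Inequality]\label{thIso}
Every closed piecewise $C^1$ curve $s(\tau)$ in the open hemisphere satisfies
\[
2\,\Bigl|\oint g\cdot s'^\perp\,d\tau\Bigr|\le\oint Z\,|J|\,|s'|\,d\tau .
\]
\end{theorem}
\pf For a simple polygon in the $\zeta$-disc bounding a region $\Omega$, the left side is
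\[
2\int_\Omega\dv g=4\int_\Omega Z\le\int_\Omega\dv(ZJ),
\]
which is at most the right side. Any closed polygon splits into simple loops and segments traversed once in each direction, so the inequality holds for it too. Approximating by inscribed polygons gives the general case.\epf

\section{Infinitely many syzygies for $L\ne0$ orbits}\label{main}

\begin{theorem}[Inverse Square Potential]\label{th2}
Let $\alpha=-2$. Consider an orbit on $[0,T)$, $T\le\infty$, with any angular momentum and with $\int_0^Tdt/I=\infty$. Then either it has infinitely many syzygies, or its shape converges as $t\to T$ to an equilateral shape or an Euler point. If the orbit is bounded, $T=\infty$ and there are only finitely many syzygies, then $|L|\in\{L_0,L_1,L_2,L_3\}$.
\end{theorem}

For $\alpha=-2$ the Lagrange--Jacobi identity makes $I$ a polynomial in $t$ of degree at most two, with twice the energy as the coefficient of $t^2$. So among maximal orbits, the integral condition excludes only those that end in a binary collision and those that escape with positive energy.

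\begin{theorem}[Stronger Forces]\label{th3}
Let $\alpha<-2$. Every orbit on $[0,\infty)$ with $I\le I_{\max}$ and $|L|<L_*(I_{\max})$ has infinitely many syzygies.
\end{theorem}

\noindent\textbf{Proof of theorems \ref{th2} and \ref{th3}:}
Suppose there are only finitely many syzygies. After a time shift and possibly a reflection, $Z>0$ along the whole orbit. In both theorems $\tau$ runs over $[0,\infty)$.

For $\alpha=-2$, the quantity $C=R^3\ddot R$ is constant: it is $-1/4$ times the discriminant of the polynomial $R^2$. If $C$ were positive, $\int dt/I$ would converge. So \eqref{radial} gives
\begin{equation}\label{energy}
\ell^2+|s'|^2-P=C\le0 .
\end{equation}
We proceed in three steps.

\medskip
\emph{Step 1: the orbit stays away from collisions.} We use the inequality
\begin{equation}\label{kin}
w_k|v_k|^2\le(1-m_k)\av{|v|^2}\qquad\text{if }v_1+v_2+v_3=0,
\end{equation}
which is obtained by minimising over $v_i$ and $v_j$.

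Let $\alpha<-2$. Consider a positive function $f$ on $[0,\infty)$ with $\ddot f\le-1$ wherever $f\le\varepsilon$. It must have $\dot f>0$ at all such points, since otherwise it would reach zero. Hence $f\ge\min(f(0),\varepsilon)$. This applies to $f=I$, because $\ddot I=\mathrm{const}+|2\alpha+4|V_\alpha$. So $I$ is bounded below, and when one side $E_k$ is short the other two are not. Then \eqref{eom}, \eqref{kin} and the conservation of energy give
\[
\frac{d^2}{dt^2}|E_k|^2\le-2(1-m_k)\Bigl(1-\frac2{|\alpha|}\Bigr)|E_k|^\alpha+O(1).
\]
So the observation applies to $f=|E_k|^2$ as well.

Let $\alpha=-2$, and suppose that $r_k(\tau_n)=\varepsilon_n\to0$, so that $\tau_n\to\infty$. Drop the index $k$ and put $m=1-m_k$. In the time $\tau$, the scaled sides satisfy \eqref{eom} with the added term $-Ce$. Also $\av{|e'|^2}=\ell^2+|s'|^2\le P$. So while $r$ is small,
\[
e''=-m\,e/x^2+O(r),\qquad |e'|^2\le m/x+O(1).
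\]
Hence $x'$ is bounded, and $x''\le K$ for a constant $K>0$, on intervals of fixed length centred at the $\tau_n$. Since $x>0$, Taylor's formula with increments $\pm\sqrt{2x/K}$ gives $x'^2\le2Kx$ on $\mathcal I_n=[\tau_n-\varepsilon_n,\tau_n+\varepsilon_n]$, for large $n$. Thus on $\mathcal I_n$ we have $r'=O(1)$, $r=O(\varepsilon_n)$ and $x'=O(\varepsilon_n)$. In particular $\int_{\mathcal I_n}d\tau/x\to\infty$.

The function $\psi=e\wedge e'$ is bounded and varies by $o(1)$ on $\mathcal I_n$. Integrating
\[
\tfrac12x''=r'^2+(\psi^2-m)/x+O(x)
\]
over $\mathcal I_n$ shows that $\psi^2\to m$ there. So $e$ turns through the unbounded angle $\int_{\mathcal I_n}\psi\,d\tau/x$. The scaled vector from the centre of mass of the pair to the third body has length bounded below. Its angular momentum, a linear combination of $\ell$ and $\psi$, is bounded. It therefore turns by $o(1)$. The two vectors must become parallel, which is a syzygy and a contradiction.

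Thus the reduced state stays in a compact collision-free set. Here the reduced state is $(s,s')$ for $\alpha=-2$, and $(s,s',R,\dot R)$ for $\alpha<-2$.

\medskip
\emph{Step 2: a convergent integral.} Put $\gamma_0=1$ if $\alpha=-2$, and $\gamma_0=(I_{\max}/\sigma)^{(\alpha+2)/2}$ if $\alpha<-2$. Then $\gamma\ge\gamma_0$. Define
\[
\Phi=2|s'|^2+\gamma_0A-2|\ell|\,|J|\,|s'| .
\]
Close the arc $s([0,\tau_1])$ by the two radial segments joining its ends to $\zeta=0$. The field $g$ has no flux through these segments. By Step 1, the integral of $Z|J|$ along them is bounded independently of $\tau_1$. Integrating \eqref{Psi} and applying theorem \ref{thIso}, we get
\[
\frac12\int_0^{\tau_1}Z\Phi\,d\tau\le\Psi(\tau_1)-\Psi(0)+O(1)=O(1).
\]

At the equilateral shape, $\Phi=2|s'|^2$. At any other shape $\Phi>0$. This is clear if $s'=0$, so let $s'\neq0$. For $\alpha<-2$ it follows from $\ell^2<\gamma_0$ and $|J|^2<2A$. For $\alpha=-2$, we use $A=(Q-1)P$ and \eqref{energy} to get
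\[
\Phi\ge(Q+1)|s'|^2+(Q-1)\ell^2-2|\ell|\,|J|\,|s'|,
\]
which is positive because $|J|^2<Q^2-1$. The same holds at all limit states of the orbit.

The function $Z\Phi$ of $\tau$ is non-negative, integrable and uniformly continuous. It therefore tends to zero.

\medskip
\emph{Step 3: the limit set.} The limit set of the reduced orbit is compact, connected and invariant, and $Z\Phi=0$ on it. So either $s$ tends to the equilateral shape and $s'\to0$, or the limit set consists of motions along the equator.

Suppose the latter. Then $\Psi\to0$, since $g$ is normal to the equator. If $\ell=0$, then $\Psi$ is non-decreasing by \eqref{Psi}, so $\Psi\le0$ throughout. This makes $|\zeta|$ non-increasing, which contradicts $|\zeta|\to1$. Hence $\ell\neq0$. The equator is a geodesic and $\nabla U$ is tangent to it. So the normal component of \eqref{shapeeq} forces $s'=0$ on the limit set, and then $\nabla U=0$ there. By connectedness, $s$ tends to one Euler point.

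In all cases $s$ converges to an equilateral shape or an Euler point $s_\infty$, and $s'\to0$. If $\alpha=-2$ and the orbit is bounded on $[0,\infty)$, then $R$ is constant and $C=0$. So $\ell^2=P(s_\infty)$, which by \eqref{radial} is the value for the relative equilibrium of shape $s_\infty$. This proves theorem \ref{th2}.

If $\alpha<-2$, then \eqref{radial} and $U\ge1$ give $\limsup R^3\ddot R\le\ell^2-\gamma_0<0$. This is impossible for a bounded positive function on $[0,\infty)$, and theorem \ref{th3} follows.\epf

\begin{theorem}[Sharpness]
Let either $\alpha=-2$ and $|L|\in\{L_0,L_1,L_2,L_3\}$, or $\alpha<-2$ and $|L|\ge L_*(I_{\max})$. Then there is an orbit on $[0,\infty)$ with angular momentum $L$, with $I\le I_{\max}$, and with no syzygy.
\end{theorem}
\pf For $\alpha<-2$, and for $\alpha=-2$ with $|L|=L_0$, take a circular Lagrange orbit and use \eqref{Lstar}.

It remains to treat $\alpha=-2$ with $\ell^2$ equal to the value of $P$ at an Euler point. Let $\xi$ and $\eta$ be the distances from that point along and across the equator. With a suitable orientation, the linearisation of \eqref{shapeeq} is
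\[
\xi''-2\ell\eta'=\beta_1\xi,\qquad\eta''+2\ell\xi'=-\beta_2\eta .
\]
Here $\beta_1>0$ by the convexity of $U$ along the equator, and $\beta_2>0$ by \eqref{gU}. The characteristic polynomial $(\lambda^2-\beta_1)(\lambda^2+\beta_2)+4\ell^2\lambda^2$ has one positive root, one negative root and two imaginary roots. Since $\ell\ne0$, the eigenvector of the negative root has $\eta\ne0$.

So on either branch of the stable curve, $\eta\ne0$ from some time on. The conserved quantity $\ell^2+|s'|^2-P$ vanishes on this curve. Hence every constant $R$ solves \eqref{radial}, and we obtain the required orbit.\epf

\section{Final remarks}\label{final}

Three questions are left open.

The first concerns weaker forces. Theorem \ref{th2} cannot hold for all masses at any exponent $-2<\alpha<2$. In units of the rotation frequency, the reduced linearisation at Lagrange's circular orbit has the characteristic polynomial \cite{Routh}
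\[
(\lambda^2+\alpha+2)\bigl(\lambda^4+(\alpha+2)\lambda^2+\tfrac34(2-\alpha)^2\sigma\bigr).
\]
For small $\sigma$ the roots are imaginary, with frequencies $\omega_2<\omega_1<\omega_0<2\omega_1$, where $\omega_0^2=\alpha+2$. Lyapunov's centre theorem applied to $\omega_1$ gives orbits whose shape oscillates periodically near the equilateral one. For $\alpha=-1$, the obstruction coming from the stability of Lagrange's orbit was pointed out in \cite{M07}. The question raised there for nearly equal Newtonian masses is not settled by our method.

The second concerns $\alpha<-2$ and $|L|\ge L_*(I_{\max})$. Syzygy-free bounded orbits exist in this range, but we do not know whether they all converge in shape to relative equilibria. The missing ingredient is a substitute for \eqref{energy}.

The third concerns bounded syzygy-free orbits for $\alpha=-2$ that are defined on the whole time axis. By theorem \ref{th2}, such an orbit tends to a relative equilibrium in both time directions. We do not know whether one can join two different Euler points when two of $L_1,L_2,L_3$ coincide.

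\begin{thebibliography}{99}
\bibitem{M02} R. Montgomery, Infinitely many syzygies, \emph{Arch. Ration. Mech. Anal.} \textbf{164} (2002) 311--340; arXiv:math/0110300.
\bibitem{FFKOY} T. Fujiwara, H. Fukuda, A. Kameyama, H. Ozaki and M. Yamada, Synchronised similar triangles for three-body orbit with zero angular momentum, arXiv:math-ph/0404056 (2004).
\bibitem{M07} R. Montgomery, The zero angular momentum, three-body problem: all but one solution has syzygies, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007) 1933--1946; arXiv:math/0601269.
\bibitem{T23} A. Tsygvintsev, On some collinear configurations in the planar three-body problem, \emph{Nonlinearity} \textbf{36} (2023) 6827--6838.
\bibitem{M19} R. Montgomery, Oscillating about coplanarity in the 4 body problem, \emph{Invent. Math.} \textbf{218} (2019) 113--144.
\bibitem{M05} R. Montgomery, Fitting hyperbolic pants to a three-body problem, \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005) 921--947.
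\bibitem{T26} A. Tsygvintsev, A moment box for the planar three-body problem, arXiv:2612.45249.
\bibitem{M15} R. Montgomery, The three-body problem and the shape sphere, \emph{Amer. Math. Monthly} \textbf{122} (2015) 299--321.
\bibitem{HS} W.-Y. Hsiang and E. Straume, The planar 3-body problem II: reduction to pure shape and spherical geometry, arXiv:1803.06866.
\bibitem{Routh} E. J. Routh, On Laplace's three particles, with a supplement on the stability of steady motion, \emph{Proc. London Math. Soc.} \textbf{6} (1875) 86--97.
\end{thebibliography}

\end{document}
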